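\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\inw}{\operatorname{in}_{\mathbf w_\ell}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ob}{\mbox{\texttt{(}}}
\newcommand{\cb}{\mbox{\texttt{)}}}

\title{Row bounds and toric degenerations of Schubert varieties\\
from block diagonal matching fields}
\author{Claude}
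\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Clarke and Mohammadi on degenerations
of Schubert varieties by block diagonal matching fields. We classify the
restricted matching field ideals that contain no monomial, and show that each of
them is the initial ideal of the corresponding Schubert variety. The original
proof of this equality assumes that the initial ideal is generated by quadrics.
We remove that assumption. Our tools are upper bounds on the rows of a tableau
and the matching of brackets.
\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

This note gives an elementary treatment of a family of toric degenerations of
Schubert varieties. A weight vector on the Pl\"ucker variables deforms the ideal
of a subvariety of the flag variety $\Fl_n$ to its initial ideal. If the initial
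ideal is toric, that is, prime and binomial, then invariants such as the degree
and the Hilbert function can be computed from a semigroup. One would therefore
like to know which weights give toric initial ideals for which subvarieties.

\medskip

The classical weight selects the diagonal term of every minor. Its effect on
Schubert varieties was studied by Gonciulea and Lakshmibai \cite{GL} and by
Kogan and Miller \cite{KM}, and its effect on Richardson varieties in
\cite{BCM}. Other selections of terms are encoded by the matching fields of
Sturmfels and Zelevinsky \cite{SZ}. Mohammadi and Shaw \cite{MoS} introduced the
block diagonal matching fields $B_\ell$, and Clarke and Mohammadi \cite{CMflag}
proved that they give toric degenerations of $\Fl_n$. A proof by mutations of
polytopes, which covers more matching fields, appears in \cite{CMZ}.

\medskip

In \cite{CM}, Clarke and Mohammadi restrict the toric ideal of $B_\ell$ to a
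Schubert variety $X(w)$ and obtain an ideal $F_{n,\ell,w}$. Their Theorems~B
and~C determine when it is zero and when it is non-zero and monomial-free. Their
Theorem~A identifies a monomial-free $F_{n,\ell,w}$ with the initial ideal of
$X(w)$, provided that this initial ideal is generated in degree two. They remove
the proviso for the diagonal matching field and conjecture that it always holds.
Their classification is an induction on $n$, carried out separately for three
ranges of $\ell$. Their proof of Theorem~A uses the classification, the theorem
for $\Fl_n$, the Grassmannian case, defining chains, and a long case analysis of
tableaux with two columns. We know of no other proof for general $\ell$.

\medskip

We prove all three theorems, without the hypothesis on generators. Two quadratic
relations force two simple conditions on $w$. Under these conditions, apart from
a case that reduces at once to the diagonal one, there are numbers
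$h_1,h_2,\dots$ with the following property. If we set $x_{r,j}=0$ for $j>h_r$
in a generic matrix, then the minors that vanish on $X(w)$ become zero, and every
other minor keeps its initial term. This one fact shows that $F_{n,\ell,w}$ is
monomial-free, and it also bounds the Hilbert function of $X(w)$ from below in
every degree. The opposite bound comes from the theorem for $\Fl_n$, which we
reprove with a single injection. The main theorems thus depend only on the
classical facts (F1)--(F3) recalled in \S\ref{sec:prelim}.

\medskip

Several ingredients are borrowed. Relations of the two kinds that we use appear
in \cite[\S5]{CM}, and the plan of proving one inclusion and then comparing
Hilbert functions is that of \cite[\S6]{CM}. For $312$-free permutations and
increasing bounds $h_r$, the row bounds are those of flagged tableaux, see
Postnikov and Stanley \cite{PS}, and the matrices are those of Ding's partition
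varieties \cite{Ding}. The bracketing rule is due to Lascoux and
Sch\"utzenberger \cite{LS}, and our use of it is modelled on the commutor of
$\mathfrak{sl}_2$-crystals \cite{HK}.

\medskip

\noindent\textbf{Structure of the paper.}
Notation is set up in \S\ref{sec:prelim} and the results are stated in
\S\ref{sec:results}. The monomial-free ideals are classified in
\S\ref{sec:free}, and Theorem~A is proved in \S\ref{sec:smt}. In
\S\ref{sec:BC} we deduce Theorems~B and~C and compare our classification with
the non-recursive one in \cite{CM}.

\section{Preliminaries}\label{sec:prelim}

Let $\KK$ be a field, let $n\ge3$, and put $[n]=\{1,\dots,n\}$. (For $n\le2$ all
the ideals below are zero.) For $w=(w_1,\dots,w_n)\in S_n$ we write
\[
W_k=\{w_1,\dots,w_k\}\quad\text{and}\quad b_k=\max W_k .
\]
A \emph{$312$-pattern} in $w$ is a triple of positions $i<k<j$ with
$w_k<w_j<w_i$. Its \emph{middle position} is $k$, and $w$ is \emph{$312$-free}
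if it has no such pattern. The symbol $\dn$ at the end of a permutation stands
for the remaining values in decreasing order.

\subsection{Flag varieties and Schubert varieties}

A \emph{column} is a non-empty proper subset $I=\{i_1<\dots<i_k\}$ of $[n]$. A
\emph{tableau} $T=[I,J,\dots]$ is a finite multiset of columns. It is
\emph{semi-standard} if its columns, each written increasingly, can be placed
side by side so that their sizes weakly decrease and the rows weakly increase.

Let $\KK[P]$ be the polynomial ring with one variable $P_I$ of degree one for
each column, and put $P_T=\prod_{I\in T}P_I$. Let
$\varphi\colon\KK[P]\to\KK[x_{r,j}]$ send $P_I$ to the minor of the generic
matrix $(x_{r,j})$ on the rows $1,\dots,|I|$ and the columns in $I$. The ideal
of $\Fl_n$ is $I_n=\ker\varphi$.

For sets of equal size, $I\le J$ means that $i_r\le j_r$ for all $r$. We write
$I\le w$ if $I\le W_{|I|}$, and $T\le w$ if $I\le w$ for all $I\in T$. Put
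$R=\KK[P_I: I\le w]$, and let $\rho\colon\KK[P]\to R$ set the other variables to
zero. We use three classical facts.
\begin{itemize}
\item[(F1)] The monomials $P_T$ with $T$ semi-standard form a basis of
$\KK[P]/I_n$ \cite[Chapter~14]{MS}.
\item[(F2)] The ideal of the Schubert variety $X(w)$ in $R$ is
$I(X(w))=\rho(I_n)$ \cite{Ram}. This is also the description used in \cite{CM}.
\item[(F3)] A homogeneous ideal has the same Hilbert function as its initial
ideal with respect to any weight vector \cite[Chapter~1]{Stu}.
\end{itemize}

\subsection{Block diagonal matching fields}

Fix $\ell\in[n]$. We call $j\in[n]$ \emph{low} if $j\le\ell$ and \emph{high}
otherwise. Give $x_{r,j}$ the weight $(r-1)(n+1-j)$ for $r\ne2$, and give
$x_{2,j}$ the weight $\mu_j$, where
\[
(\mu_1,\dots,\mu_n)=(\ell,\ell-1,\dots,1,\ n,n-1,\dots,\ell+1).
\]
The diagonal case is $\ell=n$; it is also denoted by $\ell=0$ in \cite{CM}.
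Initial forms consist of the terms of lowest weight.

If $r<r'$ and $r'\ge3$, then the weight of $x_{r',j}$ minus that of $x_{r,j}$
strictly decreases with $j$. Hence, in a term of $\varphi(P_I)$ of lowest
weight, row $r'$ uses a larger index than row $r$. So rows $1$ and $2$ use $i_1$
and $i_2$, and row $2$ takes the one with smaller $\mu$. The initial form of
$\varphi(P_I)$ is therefore $\pm x_I$, where $x_I=x_{1,c_1}\cdots x_{k,c_k}$ and
\[
(c_1,\dots,c_k)=
\begin{cases}
(i_2,i_1,i_3,\dots,i_k)&\text{if $k\ge2$, $i_1$ is low and $i_2$ is high,}\\
(i_1,i_2,i_3,\dots,i_k)&\text{otherwise.}
\end{cases}
\]
This rule is the \emph{block diagonal matching field} $B_\ell$, and we call
$(c_1,\dots,c_k)$ the \emph{$B_\ell$-ordering} of $I$. The weight vector
$\mathbf w_\ell$ gives $P_I$ the weight of $x_I$.

Put $x_T=\prod_{I\in T}x_I$. Two tableaux are \emph{equivalent}, written
$T\sim T'$, if $x_T=x_{T'}$. In other words, their rows agree as multisets once
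every column is written in its $B_\ell$-ordering. Equivalent tableaux have the
same number of columns.

\subsection{Restricted matching field ideals}

Let $\phi_\ell\colon\KK[P]\to\KK[x_{r,j}]$ send $P_I$ to the initial form
$\pm x_I$ of $\varphi(P_I)$. The \emph{matching field ideal} and the
\emph{restricted matching field ideal} are
\[
F_{n,\ell}=\ker\phi_\ell,\qquad
F_{n,\ell,w}=\rho(F_{n,\ell})
=\bigl(F_{n,\ell}+\langle P_I: I\not\le w\rangle\bigr)\cap R .
\]
We say that $w$ is \emph{closed} if $T\le w$ and $T\sim T'$ together imply
$T'\le w$.

\begin{lemma}\label{lem:closed}
The ideal $F_{n,\ell,w}$ is monomial-free if and only if $w$ is closed. In that
case $F_{n,\ell,w}=\ker(\phi_\ell|_R)$.
\end{lemma}

\begin{proof}
As the kernel of a monomial map, $F_{n,\ell}$ is spanned by binomials
$P_T\pm P_{T'}$, one for each pair $T\sim T'$. If $w$ is not closed, then $\rho$
sends one of them to a monomial. If $w$ is closed, then $\rho$ fixes or kills
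each of them. Hence $F_{n,\ell,w}=F_{n,\ell}\cap R=\ker(\phi_\ell|_R)$, and this
ideal contains no monomial.
\end{proof}

\section{Degenerations of Schubert varieties}\label{sec:results}

We now state the results. The classification has the same form for all $\ell$.

\begin{definition}\label{def:Q}
Let $Q_{n,\ell}$ be the set of all $w\in S_n$ with the following two properties.
\begin{itemize}
\item[(P1)] No $312$-pattern of $w$ has middle position $k\ge3$. Equivalently,
for each $k\ge3$ the set $W_k$ contains all integers from $w_k$ to $b_k$.
\item[(P2)] At least one of the following holds:
\[
\text{(a) } w_1<w_2\le\ell,\qquad
\text{(b) } w_1>w_2=\ell,\qquad
\text{(c) } w_2=w_1-1,\qquad
\text{(d) } w_1=1 .
\]
\end{itemize}
\end{definition}

A $312$-pattern with middle position $2$ exists exactly when $w_2<w_1-1$. So
$Q_{n,n}$ is the set of $312$-free permutations.

\begin{theorem}\label{thm:free}
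The ideal $F_{n,\ell,w}$ contains no monomial precisely when $w\in Q_{n,\ell}$.
\end{theorem}

The next three theorems carry the same letters as in \cite{CM}. The first is
stated there with the further hypothesis that $\inw(I(X(w)))$ is generated in
degree two.

\begin{thmA}
Whenever $F_{n,\ell,w}$ is monomial-free, we have
\[
\inw(I(X(w)))=F_{n,\ell,w}=\ker(\phi_\ell|_R).
\]
In particular this initial ideal is toric, so $B_\ell$ gives a toric
degeneration of $X(w)$.
\end{thmA}

Let $Z_n\subseteq S_n$ be the set of products of pairwise disjoint
transpositions of the form $(i,i+1)$, including the identity.

\begin{thmB}
The permutations $w$ with $F_{n,\ell,w}=0$ are exactly those in $Z_n$, whatever
the value of $\ell$.
\end{thmB}

Let $T_{n,\ell}$ be the set of $w$ for which $F_{n,\ell,w}$ is non-zero and
monomial-free; such ideals are called \emph{binomial} in \cite{CM}. The theorems
above give $T_{n,\ell}=Q_{n,\ell}\setminus Z_n$. Theorem~C expresses this
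recursively.

\medskip

\noindent\textbf{Notation.} For $w\in S_n$, define $s$ and $t$ by $w_s=n-1$ and
$w_t=n$, and let $\ul w\in S_{n-1}$ be obtained by deleting $n$. Let $S_n^>$ be
the set of $w$ with $w_t>w_{t+1}>\dots>w_n$. We read $T_{n-1,n}$ as
$T_{n-1,n-1}$, and likewise for $Q$. Following \cite{CM}, put
\begin{align*}
A_1&=\{w:\ \ul w\in Z_{n-1},\ w_n=n-2,\ \{w_{n-2},w_{n-1}\}=\{n-1,n\}\},\\
A_2&=\{w:\ \ul w\in T_{n-1,\ell}\cap S_{n-1}^>,\ t\ge s-1\},
\qquad A_2'=A_2\setminus\{(n-1,n,\dn)\},\\
A_3&=\{w:\ \ul w\in T_{n-1,\ell}\setminus S_{n-1}^>,\ t\ge s+2\},
\end{align*}
and, for $\ell=n-1$,
\[
\tilde A_1=\{w\in A_2':\ \ul w\in T_{n-1,n-2}\},\qquad
\tilde A_2=\{w:\ \ul w\in T_{n-1,n-1}\setminus T_{n-1,n-2},\ t\ge s+1\}.
\]

\begin{thmC}
For $n\ge4$,
\[
T_{n,\ell}=
\begin{cases}
A_1\cup A_2&\text{if }\ell=n,\\
A_1\cup\tilde A_1\cup\tilde A_2&\text{if }\ell=n-1,\\
A_1\cup A_2'\cup A_3\cup\{(n,\ell,\dn)\}&\text{if }1\le\ell\le n-2.
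\end{cases}
\]
\end{thmC}

\begin{example}
Definition~\ref{def:Q} gives $T_{4,2}=\{1342,1432,3214,3241,4231,4321\}$, in
agreement with the computation in \cite[Table~1]{CM}.
\end{example}

\section{Monomial-free ideals}\label{sec:free}

Theorem~\ref{thm:free} follows from Lemma~\ref{lem:closed} together with
Propositions~\ref{prop:nec} and~\ref{prop:suff}(i) below.

\subsection{Two quadratic relations}

\begin{proposition}\label{prop:nec}
If $w$ is closed, then $w\in Q_{n,\ell}$.
\end{proposition}

\begin{proof}
Suppose that (P1) fails. Then there are $k\ge3$ and $c\notin W_k$ with
$w_k<c<b$, where $b=b_k\in W_{k-1}$. Put
\[
I=W_k\setminus\{b\},\qquad J=(W_{k-1}\setminus\{b\})\cup\{c\}.
\]
Each of these sets has $k-1\ge2$ elements, all smaller than $b$. Adjoining $b$
therefore multiplies both $x_I$ and $x_J$ by $x_{k,b}$, and so
\[
[I\cup\{b\},J]\sim[J\cup\{b\},I].
\]
Here $I\cup\{b\}=W_k$ and $J\le W_{k-1}$, whereas
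$J\cup\{b\}=W_{k-1}\cup\{c\}\not\le W_k$. Thus $w$ is not closed.

Suppose that (P2) fails. Then either $1<w_1<w_2$ and $w_2>\ell$, and we put
$c=1$; or $w_2<w_1-1$ and $w_2\ne\ell$, and we put $c=w_2+1$. In both cases
$c\ne w_2$, $c<w_1$ and $\mu_c<\mu_{w_2}$. Let $E=\{w_1,w_2,c\}$, and for
$e\in E$ let $T_e=[E\setminus\{e\},\{e\}]$. Since $c<w_1$, we have $T_{w_1}\le w$
and $T_c\le w$. However $T_{w_2}\not\le w$, because $\{w_2\}\not\le w$ in the
first case and $\{c,w_1\}\not\le w$ in the second.

Let $f$ be the element of $E$ with smallest $\mu$, so that $f\ne w_2$. The two
tableaux $T_e$ with $e\ne f$ both have second row $\{f\}$ and first row
$E\setminus\{f\}$. They are equivalent, and one of them is $T_{w_2}$. Again $w$
is not closed.
\end{proof}

\subsection{Row bounds}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:bounds}
Suppose that $w$ satisfies \textup{(P1)} and one of \textup{(a)}, \textup{(b)},
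\textup{(c)}. Put $h_r=b_r$ for all $r$, except that $h_2=\ell$ if \textup{(b)}
holds. For a column $I=\{i_1<\dots<i_k\}$ the following are equivalent:
\begin{itemize}
\item[\textup{(1)}] $I\le w$;
\item[\textup{(2)}] the $B_\ell$-ordering $(c_1,\dots,c_k)$ of $I$ has
$c_r\le h_r$ for all $r$;
\item[\textup{(3)}] some ordering $(c_1,\dots,c_k)$ of $I$ has $c_r\le h_r$ for
all $r$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=1$ all three statements say $i_1\le w_1$.

Let $k=2$. If (a) or (b) holds, then $(h_1,h_2)=(w_1,w_2)$, so
$(2)\Rightarrow(3)\Rightarrow(1)$. Assume (1). In case (a) both entries of $I$
are low, so its $B_\ell$-ordering is increasing and (2) holds. In case (b) the
entry $i_1$ is low, hence so is $c_2$; since $c_1\le w_1$, (2) holds again. If
only (c) holds, then $h_1=h_2=w_1$ and all three statements say
$I\subseteq[w_1]$.

Let $k\ge3$ and $I'=I\setminus\{i_k\}$. By induction it suffices to show that
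each statement holds for $I$ if and only if it holds for $I'$ and $i_k\le b_k$.
For (2) this is clear, as the $B_\ell$-ordering of $I$ is that of $I'$ followed
by $i_k$. For (3), note that $h_k=b_k$ is the largest of $h_1,\dots,h_k$. So
exchanging $i_k$ with the last entry of an ordering preserves the inequalities.

It remains to treat (1). If $I\le W_k$, then $i_k\le b_k$ and
$I'\le W_k\setminus\{b_k\}\le W_{k-1}$. Conversely, let $I'\le W_{k-1}$ and
$i_k\le b_k$, and suppose that $W_k$ has $p$ elements smaller than $w_k$. These
are the $p$ smallest elements of $W_{k-1}$, so they bound $i_1,\dots,i_p$
respectively. By (P1) the other elements of $W_k$ are $w_k,w_k+1,\dots,b_k$. So
for $r>p$ the $r$th smallest element of $W_k$ is
$b_k-(k-r)\ge i_k-(k-r)\ge i_r$. Hence $I\le W_k$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $w\in Q_{n,\ell}$.
\begin{itemize}
\item[\textup{(i)}] The permutation $w$ is closed.
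\item[\textup{(ii)}] For any family of pairwise inequivalent tableaux $T\le w$,
the monomials $P_T$ are linearly independent modulo $I(X(w))$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Case 1.} Suppose that (a), (b) or (c) holds. Let $\pi$ be the
substitution that sets $x_{r,j}=0$ for all $j>h_r$. By
$(1)\Leftrightarrow(2)$ in Lemma~\ref{lem:bounds}, we have $T\le w$ if and only
if $\pi(x_T)\ne0$. This proves (i).

By $(3)\Rightarrow(1)$, if $I\not\le w$ then $\pi$ kills every term of the minor
$\varphi(P_I)$. Thus $\pi\varphi\rho=\pi\varphi$, and so $\pi\varphi$ vanishes
on $I(X(w))=\rho(I_n)$. If $T\le w$, then the initial form $\pm x_T$ of
$\varphi(P_T)$ survives $\pi$, and it is the initial form of $\pi\varphi(P_T)$.
Polynomials whose initial forms are distinct monomials are linearly independent.
This proves (ii).

\smallskip

\textbf{Case 2.} Suppose that $w_1=1$, so that every column $I\le w$ contains
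$1$. A tableau has a $1$ in every column exactly when it has as many $1$'s as
columns, and this property is preserved by equivalence. For such a tableau, the
entries other than $1$ in the first two rows are the second smallest entries of
the columns, and each of them determines the top two boxes of its column. Hence
two such tableaux are equivalent if and only if, for every $r$, the $r$th
smallest entries of their columns form the same multiset. So the equivalence
class of a tableau $T\le w$ does not depend on $\ell$. Statements (i) and (ii)
involve $\ell$ only through these classes. We may therefore take $\ell=n$, and
then (a) holds.
\end{proof}

\begin{example}\label{ex:4231}
For $w=4231$ and $\ell=2$ we have $(h_1,h_2,h_3)=(4,2,4)$, and $\pi$ produces
the matrix
\[
\begin{bmatrix}
x_{1,1}&x_{1,2}&x_{1,3}&x_{1,4}\\
x_{2,1}&x_{2,2}&0&0\\
x_{3,1}&x_{3,2}&x_{3,3}&x_{3,4}
\end{bmatrix}.
\]
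The only Pl\"ucker coordinate that vanishes is $P_{34}$. The minor for $P_{134}$
loses its diagonal term but keeps its initial term $-x_{1,3}x_{2,1}x_{3,4}$.
\end{example}

\section{Standard monomials and initial ideals}\label{sec:smt}

We first deduce Theorem~A from the following count, which does not involve $w$,
and then prove the count.

\begin{lemma}\label{lem:count}
For each $d$, the tableaux with $d$ columns give at least as many distinct
monomials $x_T$ as there are semi-standard tableaux with $d$ columns.
\end{lemma}

\begin{proof}[Proof of Theorem~A]
If $f\in I_n$ and $\inw(f)$ has weight $e$, then the part of weight $e$ in
$\varphi(f)=0$ is $\phi_\ell(\inw(f))$. Hence $\inw(I_n)\subseteq F_{n,\ell}$.
By Lemma~\ref{lem:count}, (F1) and (F3), in each degree the quotient by
$F_{n,\ell}$ is at least as large as the quotient by $\inw(I_n)$. Therefore
$F_{n,\ell}=\inw(I_n)$, which is the theorem of \cite{CMflag} for $\Fl_n$.

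For any $f$, the polynomial $\rho(\inw(f))$ is either zero or equal to
$\inw(\rho(f))$. With (F2), this gives
\begin{equation}\label{eq:incl}
F_{n,\ell,w}\subseteq\inw(I(X(w)))\qquad\text{for all }w\in S_n .
\end{equation}

Now let $F_{n,\ell,w}$ be monomial-free. By Lemma~\ref{lem:closed} it equals
$\ker(\phi_\ell|_R)$, so $\dim(R/F_{n,\ell,w})_d$ is the number of equivalence
classes of tableaux $T\le w$ with $d$ columns. Since $w\in Q_{n,\ell}$ by
Theorem~\ref{thm:free}, Proposition~\ref{prop:suff}(ii) and (F3) give
\[
\dim(R/F_{n,\ell,w})_d\ \le\ \dim\bigl(R/I(X(w))\bigr)_d
\ =\ \dim\bigl(R/\inw(I(X(w)))\bigr)_d
\]
for all $d$. So \eqref{eq:incl} is an equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Suppose that we are given two multisets of entries, a first row and a second
row. List all their entries in weakly increasing order, putting second-row
entries first among equal ones. Mark first-row entries with $\ob$ and second-row
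entries with $\cb$. We call the result the \emph{word} of the two rows. A weakly
increasing marked sequence is the word of its rows exactly when no two adjacent
equal entries are marked $\ob\cb$.

Match the brackets in the usual way. Cut the sequence into its low half and its
high half, and call a bracket \emph{free} if it has no partner in its own half.
Each half then has the form
\begin{equation}\label{eq:half}
D_0\,\epsilon_1\,D_1\cdots\epsilon_p\,D_p,\qquad
\text{with each $D_i$ balanced and }\
\epsilon_1\cdots\epsilon_p=\cb\cdots\cb\,\ob\cdots\ob .
\end{equation}
In any decomposition of this form, the free brackets are exactly the
$\epsilon_i$.

Let $U$ be a semi-standard tableau with $d$ columns, each written increasingly,
and take the word of its first two rows. Every entry of the second row exceeds
the entry above it, so every $\cb$ has a partner. By the rule for equal entries,
the partner is strictly smaller. Let $q$ be the number of matched pairs made of
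a low and a high entry. \emph{Reverse the first $q$ free brackets in each half.}
On the free brackets, with a bar between the halves, this is the move
\[
\ob^{\,q}\,\ob^{\,a}\ \big|\ \cb^{\,q}\,\ob^{\,b}
\quad\longmapsto\quad
\cb^{\,q}\,\ob^{\,a}\ \big|\ \ob^{\,q}\,\ob^{\,b}
\]
for some $a,b\ge0$. Thus $q$ low entries move down to row $2$, and $q$ high
entries move up to row $1$. Leave the other rows of $U$ unchanged, and let
$\Gamma(U)$ be the monomial with one factor $x_{r,j}$ for each entry $j$ that is
now in row $r$. The lemma follows from two claims.

\smallskip

\textbf{Claim 1.} The map $\Gamma$ is injective.

After the move each half still has the form \eqref{eq:half}, with the same
$D_i$. So the free positions and the pairs within each half are unchanged.
Adjacent equal entries marked $\ob\cb$ would be such a pair, and hence do not
occur. The new sequence is therefore the word of the first two rows recorded by
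$\Gamma(U)$. In this word, $q$ is the number of free closing brackets. Reversing
the first $q$ free brackets in each half again recovers the rows of $U$, and
these determine $U$.

\smallskip

\textbf{Claim 2.} We have $\Gamma(U)=x_T$ for a tableau $T$ with $d$ columns.

We rearrange the first row of $U$. Above each second-row entry that is not free,
place its partner. Above the $q$ free second-row entries, which are high, place
the $q$ reversed low entries in any order. Put the remaining first-row entries
in the columns of size one. All columns are still strictly increasing, so they
form a tableau $T$. The $q$ columns filled in the second step are the only ones
with a low first entry and a high second entry. Passing to the $B_\ell$-ordering
thus moves exactly the $2q$ reversed entries, and $x_T=\Gamma(U)$.
\end{proof}

\begin{example}
Let $n=6$, $\ell=2$ and $U=[134,25,3,6]$. Then $q=1$ and the move is
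\[
\begin{array}{cc|cccc}1&2&3&3&5&6\\ \ob&\ob&\cb&\ob&\cb&\ob\end{array}
\quad\longmapsto\quad
\begin{array}{cc|cccc}1&2&3&3&5&6\\ \cb&\ob&\ob&\ob&\cb&\ob\end{array}\ .
\]
We obtain $\Gamma(U)=x_T$ for $T=[134,35,2,6]$.
\end{example}

\begin{remark}
Let $w\in Q_{n,\ell}$. The proof of Theorem~A shows that choosing one tableau
$T\le w$ from each equivalence class gives a monomial basis of $R/I(X(w))$.
Moreover, $F_{n,\ell}$ is generated by quadrics by \cite[Theorem~3.3]{CMflag}, a
result that we have not used so far. Hence so is
$\inw(I(X(w)))=\rho(F_{n,\ell})$. This proves \cite[Conjecture~3.4]{CM} whenever
$F_{n,\ell,w}$ is monomial-free. We make no claim about that conjecture for
other $w$.
\end{remark}

\section{Zero and binomial ideals}\label{sec:BC}

It remains to put the classification into the forms in which it is stated in
\cite{CM}.

\subsection{Zero ideals}

\begin{proof}[Proof of Theorem~B]
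By Theorem~A and \eqref{eq:incl}, we have $F_{n,\ell,w}=0$ if and only if
$I(X(w))=0$. This does not depend on $\ell$, so we take $\ell=n$. Note that
$w\in Z_n$ if and only if $W_k=[k]$ or $W_{k+1}=[k+1]$ for each $k\in[n-2]$.

If $w\notin Z_n$, choose $k$ for which both equalities fail. In the equivalence
\[
\bigl[\,[k-1]\cup\{k+1\},\ [k]\cup\{k+2\}\,\bigr]\ \sim\
\bigl[\,[k],\ [k-1]\cup\{k+1,k+2\}\,\bigr]
\]
the left tableau is then $\le w$. So $\rho$ does not kill the corresponding
binomial.

If $w\in Z_n$, then $w$ is $312$-free, so $F_{n,n,w}=\ker(\phi_n|_R)$. Each
column $I\le w$ has the form $[k-1]\cup\{j\}$ with $j\in\{k,k+1\}$, and
$x_I=x_{1,1}\cdots x_{k-1,k-1}x_{k,j}$. When these monomials are listed by
increasing degree, each contains a variable that is absent from the earlier
ones. They are therefore algebraically independent, and the kernel is zero.
\end{proof}

\subsection{The recursion}

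\begin{proof}[Proof of Theorem~C]
We use $T_{n,\ell}=Q_{n,\ell}\setminus Z_n$ and three observations.
\begin{itemize}
\item[(O1)] If $\ul w\in S_{n-1}^>$, then $w\in S_n^>$ if and only if
$t\ge s-1$. In particular $A_1\cup A_2\subseteq S_n^>$.
\item[(O2)] If $w\in Q_{n,\ell}\setminus S_n^>$, then $w=(n,\ell,\dn)$ and
$\ell\le n-2$. Indeed, by (P1) the only possible ascent to the right of $n$ is
$w_2<w_3$, and then (P2) gives $w_2=\ell$.
\item[(O3)] If $\ul w\in T_{n-1,n-1}\setminus T_{n-1,n-2}$, then (P2) shows that
the second entry of $\ul w$ is $n-1$. Such a $w$ lies in $\tilde A_2$ exactly
when $t\ge3$, and then it lies in $A_2$ for $\ell=n-1$.
\end{itemize}

\textbf{Case 1.} Let $t\ge3$. Then $w$ and $\ul w$ have the same first two
entries. Moreover, $n$ belongs to a $312$-pattern exactly when $w\notin S_n^>$,
and such a pattern violates (P1). Hence
\[
w\in Q_{n,\ell}\iff \ul w\in Q_{n-1,\ell}\ \text{ and }\ w\in S_n^> .
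\]
If $\ul w\notin Q_{n-1,\ell}$, then $w$ lies on neither side of the claimed
identity. Otherwise, noting that $w\in Z_n$ implies $\ul w\in Z_{n-1}$, we have
three possibilities.
\begin{itemize}
\item If $\ul w\in Z_{n-1}$, then $\ul w$ ends in $n-1$ or in $(n-1,n-2)$. The
insertions of $n$ that lie in $S_n^>\setminus Z_n$ are those ending in
$(n,n-1,n-2)$ or $(n-1,n,n-2)$. So $w\in T_{n,\ell}$ if and only if $w\in A_1$.
\item If $\ul w\in T_{n-1,\ell}\cap S_{n-1}^>$, then by (O1) we have
$w\in T_{n,\ell}$ if and only if $w\in A_2$.
\item If $\ul w\in T_{n-1,\ell}\setminus S_{n-1}^>$, then $\ul w=(n-1,\ell,\dn)$
and $\ell\le n-3$ by (O2). So $w$ lies in both $T_{n,\ell}$ and $A_3$.
\end{itemize}
Among permutations with $t\ge3$, the set $A_2$ agrees with $A_2'$. For
$\ell=n-1$ it also agrees with $\tilde A_1\cup\tilde A_2$, by (O3). This settles
Case~1.

\smallskip

\textbf{Case 2.} Let $t\le2$, so that $w\notin Z_n\cup A_3\cup\tilde A_2$. By
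(P1) and (O1), if $w$ lies on either side then $w_3>\dots>w_n$. Thus we may
assume that $w=(n,a,\dn)$ or $w=(a,n,\dn)$ for some $a$.

The permutation $(n,a,\dn)$ lies in $T_{n,\ell}$ if and only if $a=n-1$ or
$a=\ell$. If $a=n-1$, then $\ul w\in T_{n-1,m}$ for all $m$, so $w$ lies on the
right. If $a<n-1$, then $w\notin S_n^>$, so $w$ lies on the right exactly when
it is the extra element $(n,\ell,\dn)$.

The permutation $(a,n,\dn)$ lies in $T_{n,\ell}$ if and only if $a=1$ or
$\ell=n$. If $a=1$, then $w$ lies on the right: for $n=4$ we have $w\in A_1$,
and for $n\ge5$ we have $\ul w\in T_{n-1,m}$ for all $m$. Let $a>1$. Then
$w\notin A_1$ and $\ul w\in T_{n-1,n-1}$, so $w\in A_2$ when $\ell=n$. When
$\ell<n$, the permutation $w$ does not lie on the right. Indeed, either
$w=(n-1,n,\dn)\notin A_2'$, or $\ul w=(a,n-1,\dn)$, which lies in no $T_{n-1,m}$
with $m\le n-2$.
\end{proof}

\subsection{Pattern avoidance}

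Write $w|_m$ for the subsequence of $w$ formed by the values in $[m]$. In
\cite[Theorem~3.13]{CM} the monomial-free ideals are indexed by a set
$\mathcal P_\ell$. The set $\mathcal P_n$ consists of the $312$-free
permutations. For $\ell<n$, the set $\mathcal P_\ell$ is defined by two
conditions.
\begin{itemize}
\item[(i)] When $w$ has a $312$-pattern, $w_1>w_2=\ell$ and deleting $\ell$
leaves a $312$-free sequence.
\item[(ii)] When $w$ is $312$-free and $w|_m=(m-1,m,\dn)$ for some $m\ge3$, we
have $w_1<w_2\le\ell$ and $w|_{w_2}=(w_1,w_2,\dn)$.
\end{itemize}
The restriction of (ii) to $312$-free permutations is not printed in
\cite[Definition~3.12]{CM}, but it is needed. Without it, the permutation $4231$
of Example~\ref{ex:4231} would be excluded for $\ell=2$, contrary to Theorem~C.

\begin{proposition}
We have $\mathcal P_\ell=Q_{n,\ell}$.
\end{proposition}

\begin{proof}
The case $\ell=n$ was noted after Definition~\ref{def:Q}, so let $\ell<n$.

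Suppose that $w$ has a $312$-pattern. If $w\in Q_{n,\ell}$, then the middle
position is $2$, so $w_2<w_1-1$ and (b) holds. Given (b), any pattern that
starts with $w_2$ can start with $w_1$ instead. So (P1) says precisely that
deleting $w_2$ leaves a $312$-free sequence. Hence $w\in Q_{n,\ell}$ if and only
if (i) holds.

Suppose that $w$ is $312$-free. Then (P1) holds, and (P2) says that $1<w_1<w_2$
implies $w_2\le\ell$. If $1<w_1<w_2$, then $312$-freeness gives
$w|_{w_2}=(w_1,w_2,\dn)$, and so $w|_m=(m-1,m,\dn)$ for $m=w_1+1$. Conversely,
let $w|_m=(m-1,m,\dn)$ with $m\ge3$. Then $w_1=m-1$, since otherwise the values
$w_1,m-1,m$ form a $312$-pattern, and so $1<w_1<w_2$. Hence (P2) is equivalent
to (ii).
\end{proof}

\end{document}
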